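\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\AA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\NF}{\operatorname{NF}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Xss}{X^{\mathrm{ss}}}
\newcommand{\sslash}{\mathbin{/\mkern-6mu/}}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}

\theoremstyle{definition}
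\newtheorem{example}[theorem]{\sc Example}

\begin{document}

\title[Numerically flat bundles on GIT quotients]{Numerically flat bundles on GIT quotients in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a connected reductive group $G$ act on a smooth projective variety $X$. Biswas, Hogadi and Parameswaran showed that $X$ and its GIT quotient have the same \'etale fundamental group. Paul proved the analogous statement for the S-fundamental group scheme in characteristic zero and left it open in characteristic $p>0$. We show that in characteristic $p$ it holds for all actions of $G$ precisely when $G$ is a torus. For any action, a fixed power of Frobenius makes all numerically flat bundles on $X$ descend, so the kernel of the comparison map has finite height. If $G$ is not a torus, every infinitesimal group scheme is a quotient of this kernel for a suitable $X$. In particular, the comparison also fails for Nori's fundamental group scheme.
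\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth projective variety over an algebraically closed field $k$. A vector bundle on $X$ is \emph{numerically flat} if it is nef and has nef dual. These bundles form a Tannakian category $\NF(X)$, whose group scheme is the \emph{S-fundamental group scheme} $\pi_1^S(X,x)$; see \cite{Lan11}. Suppose that a connected reductive group $G$ acts on $X$ and that $L$ is an ample $G$-linearized line bundle with $\Xss\neq\emptyset$. Let
\[
r\colon \Xss\longrightarrow Y:=X\sslash_L G
\]
be the quotient map, which we also regard as a rational map from $X$.

Biswas, Hogadi and Parameswaran proved that $r$ induces an isomorphism of \'etale fundamental groups of $X$ and $Y$ \cite{BHP15}. Paul constructed a fully faithful pullback functor $r^\natural\colon\NF(Y)\to\NF(X)$ and showed that for $x\in\Xss(k)$ the resulting homomorphism
\[
r_*\colon\pi_1^S(X,x)\longrightarrow\pi_1^S(Y,r(x))
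\]
is faithfully flat. He also proved that $r_*$ is an isomorphism in characteristic zero \cite[Theorems 1.1 and 1.2]{Pau26}. Whether this remains so in positive characteristic is left open in \cite[Section 1.2]{Pau26}. The answer is given by the following theorem.

\begin{theorem}\label{main}
Assume that $k$ has characteristic $p>0$, and let $G$ be a connected reductive group over $k$. Then $r_*$ is an isomorphism for every pair $(X,L)$ as above if and only if $G$ is a torus.
\end{theorem}

Paul's proof in characteristic zero rests on nonabelian Hodge theory for varieties of klt type. An algebraic approach would be to use Kempf's descent lemma, but this lemma needs exactness of the functor of invariants (see \cite[Theorem 10.3]{Alp13}). Using geometric reductivity instead, we show that descent holds after a Frobenius pullback, with an exponent that does not depend on the bundle.

\begin{theorem}\label{main2}
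Assume that $k$ has characteristic $p>0$, and let $X$, $G$ and $L$ be as above.
\begin{enumerate}
\item There is an integer $e\geq0$ such that $F^{e*}E$ lies in the essential image of $r^\natural$ for every $E\in\NF(X)$. Consequently, $\ker r_*$ is killed by the $e$-th power of Frobenius.
\item If the stabilizers of the closed orbits in $\Xss$ are linearly reductive group schemes, then $r_*$ is an isomorphism.
\end{enumerate}
\end{theorem}

Thus every quotient of finite type of $\ker r_*$ is infinitesimal. Our last theorem says that there is no further restriction on these quotients.

\begin{theorem}\label{main3}
Assume that $k$ has characteristic $p>0$. Let $G$ be a connected reductive group which is not a torus, and let $N$ be an infinitesimal group scheme. Then there exist a pair $(X,L)$ as above and a homomorphism $\pi_1^S(X,x)\to N$ whose restriction to $\ker r_*$ is faithfully flat.
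\end{theorem}

For $N=\mu_p$ we obtain a $p$-torsion line bundle on $X$ that does not come from $Y$. For $N=\alpha_p$ we obtain a class in $H^1(X,\cO_X)$ that does not come from $H^1(Y,\cO_Y)$. Since $N$ is finite, the induced map of Nori's fundamental group schemes fails to be an isomorphism whenever $N\neq1$. When $G=\SL_2$, one can always take $X$ of dimension five (see Example \ref{example:SL2}).

\medskip

To prove Theorem \ref{main2}, we first show that a numerically flat bundle $E$ has a canonical linearization. This gives identifications between the fibers of $E$ at any two points with the same image in $Y$. These identifications are integral at every valuation, and so they become an algebraic descent datum after a bounded number of Frobenius pullbacks. A further bounded number of pullbacks makes the datum effective.

For Theorem \ref{main3} we start with a surface singularity $\AA^2/\alpha_q$, where $q$ is a large power of $p$. A partial resolution of it carries an $N$-torsor no nontrivial quotient of which descends to the singularity. We realize this torsor on a projective surface, and then we place a neighbourhood of the singular point inside a GIT quotient. The main difficulty is to make $X$ smooth, since equivariant resolution is not available in general. We use a weighted blow-up on which the rescaled action of $\alpha_q$ becomes free. Only toric singularities remain, and Bergh's theorem \cite{Ber17} resolves them.

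\medskip

Section 1 contains the background material and an extension lemma for torsors. Theorem \ref{main2} is proved in Section 2. In Section 3 we construct the torsor over the surface singularity, and in Section 4 we deduce Theorems \ref{main3} and \ref{main}. The appendix proves the uniform descent statement needed in Section 2.

\subsection*{Notation}

From now on $k$ is algebraically closed of characteristic $p>0$, and $F$ denotes the absolute Frobenius morphism. Varieties are integral. Stabilizers are taken scheme-theoretically, and \emph{infinitesimal} means finite and connected. If $T$ is a torsor under a group scheme $N$ and $V$ is an $N$-module, then $T(V)$ is the associated vector bundle. We write $\Fr(E)$ for the frame bundle of $E$.

All valuation rings contain $k$. Let $E$ be a vector bundle on a projective variety $X$, and let $R$ be a valuation ring with fraction field $\Omega$. A point $x\in X(\Omega)$ extends uniquely to $\Spec R\to X$. The pullback of $E$ along this extension is an $R$-lattice in the fiber $E_x$, which we denote by $E_{x,R}$.

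\section{Preliminaries}

\subsection{Numerically flat bundles}

Numerical flatness is preserved by pullback, and it can be checked after pullback along a surjective morphism of projective varieties. We need the birational invariance theorem of Hogadi and Mehta \cite{HM11}, in the form given in \cite[Proposition 2.8]{Pau26}.

\begin{theorem}\label{HM}
If $Z\to X$ is a birational morphism from a normal projective variety to a smooth projective variety, then pullback is an equivalence $\NF(X)\to\NF(Z)$.
\end{theorem}

Let $\varphi\colon X\dashrightarrow X'$ be a rational map of projective varieties with $X$ smooth. Pulling back to the normalized graph and descending to $X$ gives an exact tensor functor $\varphi^\natural\colon\NF(X')\to\NF(X)$. It agrees with $\varphi^*$ on the domain of $\varphi$; see \cite[Theorem 2.9]{Pau26}. This is the definition of $r^\natural$.

\begin{lemma}\label{rational}
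Let $Z\to X$ be a dominant morphism from a normal projective variety to a smooth projective variety. If $k(Z)$ is purely transcendental over $k(X)$, then pullback is an equivalence $\NF(X)\to\NF(Z)$.
\end{lemma}

\begin{proof}
Choose a normal projective variety $Z'$ with birational $X$-morphisms to $Z$ and to $X\times\PP^n$. The functor $\NF(X)\to\NF(X\times\PP^n)$ is an equivalence by \cite[Proposition 8.2]{Lan11} and \cite[Theorem 4.1]{Lan12}. By Theorem \ref{HM}, so is $\NF(X)\to\NF(Z')$. The lemma follows because $\NF(Z)\to\NF(Z')$ is fully faithful.
\end{proof}

\subsection{Geometric Invariant Theory}\label{subsection:GIT}

Let $G$ act on an affine variety $Z=\Spec A$ over an algebraically closed field. We use the following facts.
\begin{enumerate}
\item[(G1)] The map $Z\to\Spec A^G$ is surjective and sends closed $G$-stable subsets to closed subsets. Disjoint closed $G$-stable subsets are separated by an invariant function, so each fiber contains exactly one closed orbit. These are consequences of geometric reductivity \cite{Hab75}.
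\item[(G2)] For every point $z$ there is a one-parameter subgroup $\lambda$ such that $\lim_{t\to0}\lambda(t)z$ exists and has closed orbit \cite[Theorem 1.4]{Kem78}.
\item[(G3)] If $M$ is a finitely generated $G$-equivariant $A$-module, then $H^1(G,M)$ is finitely generated over $A^G$. This follows from the finite generation of the algebra $H^*(G,A\oplus M)$, proved in \cite{TvdK10}.
\end{enumerate}

The map $r\colon\Xss\to Y$ is universally submersive \cite[Theorem 5.3.1]{Alp14}. By \cite[Theorem 3.12]{Ryd10}, it is therefore refined by an open covering of a proper surjective $Y$-scheme. Passing to a dominant component, applying Chow's lemma and normalizing, we obtain the following.
\begin{enumerate}
\item[(G4)] There are a surjective morphism $h\colon Z\to Y$ from a normal projective variety, an open covering $Z=\bigcup Z_i$, and $Y$-morphisms $s_i\colon Z_i\to\Xss$.
\end{enumerate}

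\subsection{Torsors under finite group schemes}\label{subsection:torsors}

Let $N$ be a finite group scheme. For a projective variety $Z$, homomorphisms $\pi_1^S(Z,z)\to N$ correspond to pointed $N$-torsors on $Z$; see \cite{Nor76} and \cite{Lan11}.

If $Z$ is any normal variety, then a rational section of a finite $Z$-scheme is regular. Moreover, if $k(Z)$ is algebraically closed in a field $\Omega$, then a section over $\Omega$ is defined over $k(Z)$. This applies to reductions of the structure group of an $N$-torsor and to isomorphisms between $N$-torsors. In particular, a torsor on a dense open subset of $Z$ has at most one extension, up to unique isomorphism, and so local extensions glue.

The next lemma is a version for torsors of Mumford's method of removing poles of differential forms on separable covers \cite{Mum61}.

\begin{lemma}\label{extension}
Let $\Sigma^0$ be a normal affine surface and let $o\in\Sigma^0$ be a closed point. Let $T$ be a torsor on $\Sigma^0\setminus\{o\}$ under an infinitesimal group scheme $N$. Then there are a normal projective surface $S$, an open subset $S^0\subset S$ and a finite \'etale surjection $\pi\colon S^0\to\Sigma^0$ such that $S$ is smooth along $S\setminus S^0$ and $\pi^*T$ extends to $S\setminus\pi^{-1}(o)$.
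\end{lemma}

\begin{proof}
Embed $N$ in $\GL_n$ and let $\cV$ be the associated bundle of rank $n$. Choose $P=p^h>1$ such that $N$ is killed by the map $g\mapsto g^{(P)}$, which raises all entries to the $P$-th power. The torsor $T$ is given by a section of $\Fr(\cV)/N$. Its image under the finite morphism
\[
\Fr(\cV)/N\longrightarrow\Fr(F^{h*}\cV)
\]
is a frame $\Phi$ of $F^{h*}\cV$. To extend $T$ over a normal variety, it thus suffices to find, locally, an extension $\cV'$ of $\cV$ for which $\Phi$ is a frame of $F^{h*}\cV'$.

Take the projective closure of $\Sigma^0$ in some affine embedding, blow up a subscheme at infinity, and normalize. In this way we obtain a compactification $\overline\Sigma$ such that $\cV$ extends to a vector bundle on $\overline\Sigma\setminus\{o\}$. The boundary supports an effective very ample divisor, namely a large multiple of the hyperplane at infinity minus a multiple of the exceptional divisor. Let $\xi_0,\ldots,\xi_M$ be homogeneous coordinates for the corresponding embedding, with the boundary given by $\delta:=\xi_0=0$. Cover the boundary by finitely many open sets on which $\cV$ and $\cO(1)$ are trivial. There we regard $\Phi$ as a matrix and $\delta$ as a function. Choose $c$ such that $\delta^{cP}\Phi$ and $\delta^{cP}\Phi^{-1}$ are regular on each of these sets, and put $m=2cP+1$.

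For all $i,j$ adjoin a section $\eta_{ij}$ of $\cO(m)$ satisfying
\[
\eta_{ij}^P-\delta^{m(P-1)}\eta_{ij}=\xi_i\xi_j^{mP-1}.
\]
This defines a finite flat cover of $\overline\Sigma$ which is \'etale over $\Sigma^0$. Let $S$ be the normalization of one of its irreducible components. Where $\xi_j\neq0$, each $\xi_i/\xi_j$ is a $P$-th power modulo $\delta^m$. Hence, in the local ring of $S$ at a boundary point, every function coming from $\overline\Sigma$ is a $P$-th power modulo $\delta^m$. So near such a point there is a regular matrix $g$ with $g^{(P)}\equiv\delta^{cP}\Phi\pmod{\delta^m}$. Then
\[
\Phi^{-1}\bigl(\delta^{-c}g\bigr)^{(P)}\equiv1\pmod\delta,
\]
and the columns of $\delta^{-c}g$ span the required extension $\cV'$. Finally, we resolve the singularities of $S$ on the boundary and pull the torsor back.
\end{proof}

\subsection{Simplicial toric singularities}\label{subsection:toric}

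A variety has \emph{simplicial toric singularities} if it is \'etale locally a quotient of a smooth variety by a finite diagonalizable group scheme.

For example, let a torus $\TT$ act with finite stabilizers on a smooth affine variety $Z$. Every orbit $\TT/\Delta$ is closed. Lifting a basis of the characters of $\TT/\Delta$ to semi-invariant functions, we obtain a smooth equivariant retraction of an invariant affine neighbourhood onto the orbit. If $Z_0$ is the fiber over the identity, then this neighbourhood has quotient $Z_0/\Delta$. Thus $Z/\TT$ has simplicial toric singularities, and it is $\mathbb Q$-factorial.

\begin{theorem}[{\cite[Section 1]{Ber17}}]\label{Bergh}
A variety with simplicial toric singularities has a resolution which is functorial for smooth morphisms.
\end{theorem}

This resolution is obtained from a sequence of blow-ups and root stacks by passing to coarse spaces, so it is a projective morphism. By functoriality, it is an isomorphism over the smooth locus, and any action of a smooth algebraic group lifts to it.

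\section{Descent up to Frobenius}

In this section $X$, $G$ and $L$ are as in the introduction, and $E$ is a numerically flat bundle on $X$.

\begin{proposition}\label{linearization}
The bundle $E$ has a $G$-linearization $\theta$ such that
\begin{equation}\label{eq:lattice}
\theta_{g,x}(E_{x,R})=E_{gx,R}
\end{equation}
for every valuation ring $R$ with fraction field $\Omega$ and all $g\in G(\Omega)$, $x\in X(\Omega)$.
\end{proposition}

\begin{proof}
Choose a normal projective compactification $Z$ of $G\times X$ to which the projection $\pr$ and the action map $m$ extend. As $G$ is rational, Lemma \ref{rational} gives $m^*E\simeq\pr^*E'$ for some $E'\in\NF(X)$. Restriction to $\{1\}\times X$ shows that $E'\simeq E$. By the same lemma, all automorphisms of $\pr^*E$ come from $X$. So there is a unique isomorphism $\theta\colon\pr^*E\to m^*E$ on $Z$ which is the identity on $\{1\}\times X$.

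Both sides of the cocycle identity extend to isomorphisms on a suitable normal projective compactification of $G\times G\times X$. They agree on $\{(1,1)\}\times X$, and hence everywhere by Lemma \ref{rational}. Finally, \eqref{eq:lattice} holds because $(g,x)$ extends to an $R$-point of $Z$.
\end{proof}

For unipotent elements, the proof of the next lemma is a form of the fixed point argument of Koll\'ar and Szab\'o \cite[Appendix]{RY00}.

\begin{lemma}\label{stabilizers}
For $x\in X(k)$, the group $G_x(k)$ acts trivially on $E_x$. If $G_x$ is linearly reductive, then the group scheme $G_x$ acts trivially on $E_x$.
\end{lemma}

\begin{proof}
First let $A\subset G_x$ be a subgroup scheme contained in a torus $\TT\subset G$. The closure of $\TT x$ is fixed pointwise by $A$, so the weights of $A$ on $E$ are constant along it. This closure contains a $\TT$-fixed point $x_0$. By \eqref{eq:lattice}, a character of $\TT$ occurring in $E_{x_0}$ is a unit in every valuation ring of $k(\TT)$, and hence is trivial. So $A$ acts trivially on $E_x$. This covers the semisimple elements of $G_x(k)$.

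Now let $u\in G_x(k)$ be unipotent. It lies in the unipotent radical $U$ of a Borel subgroup. Using a central series, choose coordinates $t_1,\ldots,t_n$ on $U$ in which right translation by $u$ has the form
\[
\sigma\colon t_i\longmapsto t_i+f_i(t_1,\ldots,t_{i-1}).
\]
The lexicographic degree with $t_n\gg\cdots\gg t_1$ defines a $\sigma$-stable valuation ring $(R,\mathfrak m)$ of $k(U)$ with residue field $k$. Let $\xi$ be the generic point of $U$. Since $ux=x$, the point $\xi x$ is $\sigma$-invariant, and so is its extension to $\Spec R$. Thus $\sigma$ acts on $E_{\xi x,R}$, and it acts trivially modulo $\mathfrak m$. For $v\in E_x$ we have
\[
\sigma(\theta_{\xi,x}v)=\theta_{\xi u,x}v=\theta_{\xi,x}(uv).
\]
By \eqref{eq:lattice}, $\theta_{\xi,x}$ induces an isomorphism $E_x\to E_{\xi x,R}/\mathfrak mE_{\xi x,R}$. Therefore $uv=v$. The first assertion now follows from the Jordan decomposition.

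If $G_x$ is linearly reductive, then $G_x^0$ is diagonalizable and its centralizer $C$ in $G$ is smooth. As $G_x^0$ is central in $C^0$, it lies in a Cartan subgroup of $C^0$, and hence in the maximal torus of that subgroup. By the first paragraph it acts trivially. Since $G_x=G_x^0\cdot G_x(k)$, the second assertion follows.
\end{proof}

The first assertion says that $\theta$ is the identity on the reduced scheme $\{(g,x):gx=x\}$. It therefore holds over every algebraically closed extension of $k$.

\begin{proof}[Proof of Theorem \ref{main2}]
We call an integer \emph{uniform} if it can be chosen independently of $E$.

\medskip
\noindent\emph{Step 1: Comparing the fibers of $E$.}

Put $P=\Fr(E|_{\Xss})$. This variety is affine over $Y$, and it has commuting actions of $G$ and $\GL_n$, where $n$ is the rank of $E$. Let $\psi\colon P\to M:=P\sslash G$ be the quotient over $Y$. Let $\Omega\supset k$ be algebraically closed, $x\in\Xss(\Omega)$ and $y=r(x)$. We claim that
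\[
\psi\colon P_x(\Omega)\longrightarrow M_y(\Omega)
\]
is bijective.

By (G2), choose $\lambda$ such that $x_0=\lim\lambda(t)x$ lies in the closed orbit $O$ over $y$. The pullback of $E$ along the resulting map $\AA^1\to X_\Omega$ is $\GG_m$-equivariant, with trivial weights at the origin by Lemma \ref{stabilizers}. So it is equivariantly trivial, and
\[
\ell_\lambda\colon E_x\longrightarrow E_{x_0},\qquad v\longmapsto\lim_{t\to0}\theta_{\lambda(t),x}v,
\]
is an isomorphism. The induced bijection of frames commutes with $\psi$. We may thus assume that $x=x_0$. The same construction shows that every point of $M_y(\Omega)$ is the image of a frame over $O$, and hence of a frame at $x_0$. By Lemma \ref{stabilizers}, each $G$-orbit in $P|_O$ contains exactly one frame at $x_0$. All these orbits have dimension $\dim O$, so they are closed, and (G1) shows that $\psi$ separates them. This proves the claim.

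For $x,x'\in\Xss(\Omega)$ with $r(x)=r(x')$ we obtain a unique isomorphism
\[
\tau_{x,x'}\colon E_x\longrightarrow E_{x'}
\]
which commutes with $\psi$ on frames. These isomorphisms satisfy the cocycle condition. Explicitly,
\begin{equation}\label{eq:tau}
\tau_{x,x'}=\ell_{\lambda'}^{-1}\circ\theta_{g,x_0}\circ\ell_\lambda ,
\end{equation}
where $\lambda$ and $\lambda'$ take $x$ and $x'$ to points $x_0$ and $gx_0$ of $O$. Here $\lambda$, $\lambda'$ and $g$ can be chosen independently of $E$.

For every valuation ring $R$ of $\Omega$ we have
\begin{equation}\label{eq:tau-lattice}
\tau_{x,x'}(E_{x,R})=E_{x',R}.
\end{equation}
By \eqref{eq:lattice} and \eqref{eq:tau}, it is enough to check this for $\ell_\lambda$. For that, apply \eqref{eq:lattice} to $\lambda(t)\in G(\Omega(t))$ and to the valuation ring $\{f\in\Omega[t]_{(t)}: f(0)\in R\}$, and then set $t=0$.

\medskip
\noindent\emph{Step 2: An algebraic descent datum.}

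Let $D$ be the reduction of $\Xss\times_Y\Xss$. At a geometric generic point of a component of $D$, the data $\lambda,\lambda',g$ are defined over a finite extension of the function field. Let $D'\to D$ be the disjoint union of the normalizations of the components in these extensions. It does not depend on $E$.

By \eqref{eq:tau}, $\tau$ is defined at the generic points of $D'$. By \eqref{eq:tau-lattice} and normality, it extends to an isomorphism $\tau'\colon\pr_1^*E\to\pr_2^*E$ on $D'$. Commuting with $\psi$ is a closed condition, so $\tau'$ equals $\tau$ at every geometric point. Hence the matrix entries of $\tau'$, in local frames coming from $D$, are constant on the geometric fibers of $D'\to D$. By Lemma \ref{functions}, $F^{e*}\tau'$ is defined on $D$ for a uniform $e$.

Further Frobenius pullbacks, which kill the nilradicals of the double and triple fiber products of $\Xss$ over $Y$, turn it into a descent datum. So for a uniform $e$ the bundle $F^{e*}E|_{\Xss}$ has a descent datum relative to $r$, equal to $F^{e*}\tau$ at geometric points.

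\medskip
\noindent\emph{Step 3: The bundle on $Y$.}

Take $h\colon Z\to Y$ and $s_i\colon Z_i\to\Xss$ as in (G4). The descent datum glues the bundles $s_i^*F^{e*}E$ to a bundle $E_Z$ on $Z$, with a descent datum relative to $h$. By Proposition \ref{uniform-descent}, after increasing $e$ uniformly, there are a vector bundle $V$ on $Y$ and an isomorphism $h^*V\simeq E_Z$ of descent data.

Over the generic point $\eta$ of $Y$, both $r$ and $h$ are faithfully flat. So the descent datum of Step 2 is effective over $\eta$, and pulling back to $Z_\eta$ identifies the descended vector space with $V_\eta$. If $\xi$ is the generic point of $X$, we obtain an isomorphism
\[
\varphi\colon V_\eta\otimes_{k(Y)}k(X)\longrightarrow(F^{e*}E)_\xi .
\]

We claim that $\varphi$ respects the lattices at every valuation of $k(X)$. Embed $k(X)$ and $k(Z)$ over $k(Y)$ into an algebraically closed field, and extend the valuation to a valuation ring $R$ of this field. Let $\zeta$ be the generic point of $Z$. The center of $R$ on $Z$ lies in some $Z_i$, and then $V_{\eta,R}=(F^{e*}E)_{s_i(\zeta),R}$. Under this identification $\varphi$ is $F^{e*}\tau_{s_i(\zeta),\xi}$, so the claim follows from \eqref{eq:tau-lattice}.

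Therefore $\varphi$ extends to an isomorphism between the pullbacks of $V$ and $F^{e*}E$ to the normalized graph of $X\dashrightarrow Y$. It follows that $V$ is numerically flat and that $r^\natural V\simeq F^{e*}E$.

The matrix coefficients of the representation of $\pi_1^S(X,x)$ attached to $F^{e*}E$ are the $p^e$-th powers of those attached to $E$. So the $p^e$-th power of every function on $\pi_1^S(X,x)$ comes from $\pi_1^S(Y,r(x))$, and it is constant on $\ker r_*$. This proves (1).

\medskip
\noindent\emph{Step 4: Linearly reductive stabilizers.}

Assume the hypothesis of (2). Let $\Spec A$ be the preimage of an affine neighbourhood of $y\in Y(k)$, and identify $E$ with its module of sections. Let $I\subset A$ be the ideal of the closed orbit $O\simeq G/G_x$ over $y$, and put $\mathfrak m=I^G$. The $G$-cohomology of an equivariant module on the affine variety $O$ is the $G_x$-cohomology of its fiber. So $H^1(G,I^jE/I^{j+1}E)=0$, and the maps
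\[
H^1(G,I^jE)\longrightarrow H^1(G,IE),\qquad j\geq1,
\]
are surjective. By (G3), $\bigoplus_{j\geq1}H^1(G,I^jE)$ is finitely generated over $\bigoplus_{j\geq0}(I^j)^G$. Hence for large $j$ the image of the displayed map lies in $\mathfrak mH^1(G,IE)$. Nakayama's lemma gives $H^1(G,IE)_{\mathfrak m}=0$.

By Lemma \ref{stabilizers}, $E|_O$ has an invariant frame. After shrinking the neighbourhood of $y$, this frame lifts to invariant sections of $E$. By (G1), they form a frame over the preimage of a smaller neighbourhood of $y$. Thus $E|_{\Xss}$ is equivariantly isomorphic to $r^*V$ for a vector bundle $V$ on $Y$. By \eqref{eq:tau}, $\tau$ is the canonical descent datum of $r^*V$. The comparison of lattices in Step 3 now applies with $e=0$, and it gives $V\in\NF(Y)$ and $E\simeq r^\natural V$. Since $r^\natural$ is fully faithful, (2) follows.
\end{proof}

\section{Torsors over a wild quotient singularity}\label{section:local}

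In this section $N$ is a nontrivial infinitesimal group scheme. As an algebra,
\[
\cO(N)\simeq k[t_1,\ldots,t_d]/\bigl(t_1^{p^{e_1}},\ldots,t_d^{p^{e_d}}\bigr)
\]
with $d\geq1$ and all $e_\nu\geq1$. Put $Q=\max_\nu p^{e_\nu}$. Define $\gamma_\nu\in N\bigl(k[t]/(t^Q)\bigr)$ by sending $t_\nu$ to $t^{Q/p^{e_\nu}}$ and the other coordinates to zero.

\begin{lemma}\label{generators}
No proper closed subgroup scheme of $N$ contains $\gamma_1,\ldots,\gamma_d$.
\end{lemma}

\begin{proof}
A subgroup scheme $N'$ containing these points contains all the coordinate axes of $N$. So the images of $N'$ and $N$ under the $j$-th relative Frobenius have the same tangent space, of dimension $d_j=\#\{\nu:e_\nu>j\}$. Both groups therefore have order $\prod_{j\geq0}p^{d_j}$.
\end{proof}

Set
\[
q=Q^2,\qquad a=Qd,\qquad \ell=aq.
\]
Let $H=\alpha_q$ act on $W=\Spec k[x_1,x_2]$ by
\[
x_i\longmapsto x_i+tx_i^\ell .
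\]
This is an action because $x_i^\ell$ is invariant, and it is free outside the origin. It is an infinitesimal analogue of the involutions studied by Artin in \cite{Art75}. The invariants $u_i=x_i^q$ and $z=x_1x_2^\ell-x_2x_1^\ell$ define a finite map of degree $q$ from $W$ to the surface
\[
\Sigma\colon\quad z^q=u_1u_2^\ell-u_2u_1^\ell .
\]
The only singular point of $\Sigma$ is the origin. So $\Sigma$ is normal, and $\Sigma=W/H$.

Let $\Sigma'\to\Sigma$ be the normalized blow-up of the ideal $(u_1,u_2)$. With $v=u_2/u_1$ and $w_i=z/u_i^a$, it is covered by the two charts
\[
\Sigma_1\colon\ w_1^q=u_1(v^\ell-v),
\qquad
\Sigma_2\colon\ w_2^q=u_2(v^{-1}-v^{-\ell}).
\]
Indeed, these hypersurfaces have isolated singularities and are finite over the charts of the blow-up of $\Spec k[u_1,u_2]$.

Give $v$, $w_i$ and $u_i$ the degrees $0$, $1$ and $q$. The map $v\colon\Sigma'\to\PP^1$ is affine, and the direct image of $\cO_{\Sigma'}$ is a graded algebra $\bigoplus_{j\geq0}L_j$. Write $j=b+qi$ with $0\leq b<q$. Then $L_j$ is generated on the two charts by $w_1^bu_1^i$ and by $w_2^bu_2^i=v^{i-ab}w_1^bu_1^i$. Hence
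\begin{equation}\label{eq:Lj}
L_j\simeq\cO_{\PP^1}(i-ab),
\qquad
H^1(\PP^1,L_j)=\bigoplus_{0<n<ab-i}k\cdot w_1^bu_1^iv^{-n}.
\end{equation}

Put $\kappa=q-1+qaQ$ and $m=Q\kappa$. On $\Sigma_1\cap\Sigma_2$ consider the following functions of degree $\kappa$:
\[
\varepsilon_\nu=w_1^{q-1}u_1^{aQ}v^{-\nu},\qquad1\leq\nu\leq d.
\]

\begin{lemma}\label{numerics}
The following hold.
\begin{enumerate}
\item $H^1(\PP^1,L_j)=0$ for $j\geq m$.
\item If $1\leq c<Q$, then $H^0(\PP^1,L_{c\kappa})=0$, and the classes of $\varepsilon_1^c,\ldots,\varepsilon_d^c$ in $H^1(\PP^1,L_{c\kappa})$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
If $j\geq m$, then $j\geq aq^2$, so $i\geq aq>ab$. This gives (1). For (2), we have
\[
\varepsilon_\nu^c=w_1^{q-c}\,u_1^{caQ+c-1}\,(v^\ell-v)^{c-1}v^{-c\nu}
\]
and
\[
\deg L_{c\kappa}=c-1-a\bigl(Q^2-c(Q+1)\bigr)\leq c-1-a<0.
\]
The lowest power of $v$ in $\varepsilon_\nu^c$ is $v^{-n_\nu}$, where $n_\nu=c(\nu-1)+1$. These integers are distinct. They satisfy $0<n_\nu<a-c+1$ because $cd<a$. The independence now follows from \eqref{eq:Lj}.
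\end{proof}

Let $C_j\subset\Sigma'$ be the subscheme defined by the elements of degree at least $j$. Then $C_1\simeq\PP^1$ is the reduced exceptional curve. On $C_m\cap\Sigma_1\cap\Sigma_2$ we have $\varepsilon_\nu^Q=0$. So the cocycle
\[
\gamma=\gamma_1(\varepsilon_1)\cdots\gamma_d(\varepsilon_d)
\]
defines an $N$-torsor $T_m$ on $C_m$. It is trivial on $C_1$, so that $H^0(C_1,T_m(V))=V$ for every finite-dimensional $N$-module $V$.

\begin{proposition}\label{local}
The following hold.
\begin{enumerate}
\item For every finite-dimensional $N$-module $V$, the image of the restriction map $H^0(C_m,T_m(V))\to V$ is $V^N$.
\item There is a connected affine \'etale neighbourhood $(\Sigma^0,o)$ of the origin of $\Sigma$, with $o$ the only point over the origin, such that $T_m$ extends to an $N$-torsor on $\Sigma'\times_\Sigma\Sigma^0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Invariant vectors clearly lie in the image. Conversely, a section is a pair of $V$-valued functions $\phi_i$ on $C_m\cap\Sigma_i$ with $\phi_1=\gamma\phi_2$. Their common component of degree zero is a vector $v_0\in V$. Suppose that $v_0\notin V^N$. By Lemma \ref{generators}, there is an integer $1\leq c<Q$ such that
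\[
\gamma_\nu(t)v_0\equiv v_0+t^cv_\nu\pmod{t^{c+1}}\qquad\text{for all }\nu,
\]
with the vectors $v_\nu$ not all zero. Then $\gamma v_0=v_0+\sum_\nu\varepsilon_\nu^cv_\nu$ modulo terms of degree greater than $c\kappa$.

Let a superscript $(j)$ denote the component of degree $j\kappa$. All components of the matrix of $\gamma$ have degree divisible by $\kappa$. So if $\phi_2^{(1)},\ldots,\phi_2^{(j-1)}$ vanish, then
\[
\phi_1^{(j)}-\phi_2^{(j)}=(\gamma v_0)^{(j)}.
\]
For $0<j<c$ the right-hand side is zero. The $\phi_i^{(j)}$ then define a global section of $L_{j\kappa}\otimes V$, which vanishes by Lemma \ref{numerics}(2). By induction the equation holds for $j=c$. It says that $\sum_\nu\varepsilon_\nu^cv_\nu$ is a coboundary, which contradicts the same lemma.

(2) Embed $N$ in $\GL_n$. The quotient $B=\GL_n/N$ is a smooth affine variety with a base point $b$. Lift $\gamma$ to an invertible matrix $g$ on the completion of $\Sigma_1\cap\Sigma_2$ along $C_1$. Any pair of maps $\phi_i\colon C_j\cap\Sigma_i\to B$ with $\phi_1=g\phi_2$ defines an $N$-torsor on $C_j$. For $j=m$, the constant maps with value $b$ define $T_m$.

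Suppose that such a pair is given for some $j\geq m$. As $B$ is smooth, each $\phi_i$ lifts to $C_{j+1}\cap\Sigma_i$. The difference between $\phi_1$ and $g\phi_2$ is then a section of $L_j\otimes T_bB$ on the overlap. By Lemma \ref{numerics}(1), we can remove it by changing the lifts. Thus $T_m$ extends compatibly to all $C_j$.

An $N$-torsor is a finite flat scheme with an action of $N$. So Grothendieck's existence theorem gives an extension of $T_m$ to $\Sigma'\times_\Sigma\Spec\widehat\cO_{\Sigma,0}$. The functor which sends an $\cO_{\Sigma,0}$-algebra $A$ to the set of isomorphism classes of $N$-torsors on $\Sigma'\times_\Sigma\Spec A$ is locally of finite presentation. By Artin approximation \cite[Theorem 1.12]{Art69}, there is a torsor over an \'etale neighbourhood with the same restriction to $C_m$. Shrinking this neighbourhood gives (2).
\end{proof}

\section{Numerically flat bundles that do not descend}

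\begin{proof}[Proof of Theorem \ref{main3}]
We may assume that $N$ is nontrivial, and we keep the notation of Section \ref{section:local}.

\medskip
\noindent\emph{Step 1: A projective surface.}

On $\Sigma^0\setminus\{o\}$ we have the $N$-torsor of Proposition \ref{local}(2) and the $H$-torsor coming from $W$. Apply Lemma \ref{extension} to their product, and put $D=\pi^{-1}(o)$ and $S^*=S\setminus D$. Then $S$ is a normal projective surface, $S^*$ is smooth, and both torsors extend to $S^*$.

Gluing the $H$-torsor to $W\times_\Sigma S^0$, we obtain a finite $S$-scheme $\widetilde S$ with an action of $H$ and with $\widetilde S/H=S$. Let $S'\to S$ be the normalized blow-up which is $\Sigma'\times_\Sigma S^0$ over $S^0$ and an isomorphism over $S^*$. The $N$-torsors glue to a torsor $T$ on $S'$. Fix a point $s_0\in D$. Over it, $S'$ contains a copy of $C_m$ on which $T$ restricts to $T_m$.

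\medskip
\noindent\emph{Step 2: A singular $G$-variety.}

Since $G$ is not a torus, we can embed $H$ in a root subgroup of $G$. Given finite-dimensional $G$-modules $V_0$ and $V_1$, let $\PP$ be the space of lines in $V_0\oplus V_1\oplus V_1$. We write its points as $[\xi_0:\xi_1:\xi_2]$ and put $\Lambda=\{\xi_1=0\}$. The formula
\[
t*[\xi_0:\xi_1:\xi_2]=[\xi_0:\xi_1:\xi_2+t\xi_1]
\]
defines a second action of $H$ on $\PP$. It commutes with $G$ and is free outside $\Lambda$. We choose $V_0$, $V_1$ and a point $b=[b_0:b_1:b_2]$ with the following properties:
\begin{enumerate}
\item[(a)] $t\cdot b=t*b$ for all points $t$ of $H$;
\item[(b)] some $G$-invariant form $\Theta$ vanishes on $\Lambda$ but not at $b$.
\end{enumerate}

Such a choice is possible. The $H$-module $\cO(H)=k[t]/(t^q)$ is projective, so the restriction $\cO(G)\to\cO(H)$ splits $H$-equivariantly. Let $b_1$ and $b_2$ be the images of $1$ and $t$ under a splitting, and let $V_1\subset\cO(G)$ be a finite-dimensional submodule containing them. The affine variety $G/H$ is the closed orbit of a vector $b'$ in some module $V'$. Put $V_0=k\oplus V'$ and $b_0=(1,b')$. Then (a) holds. The orbit map from $G$ to the affine chart where the first coordinate is $1$ is finite. So the orbit of $b$ is closed in this chart, and it does not meet $\Lambda$. Now (G1) and homogenization give (b).

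Set
\[
\overline X=(\PP\times\widetilde S)/H,
\]
where $H$ acts diagonally, through $*$ on the first factor. This is a normal variety on which $G$ acts, and the projection $\overline X\to S$ is $G$-invariant. Over $S^*$ it is a projective bundle. Let $Z\subset\overline X$ be the part of the image of $\Lambda\times\widetilde S$ that lies over $D$. Then $\overline X\setminus Z$ is smooth, since over $S^0$ it is the quotient of a smooth variety by a free action. Raising coordinates to the $q$-th power gives a finite $G$-equivariant morphism $\overline X\to\PP^{(q)}\times S$. So $\overline X$ is projective.

\medskip
\noindent\emph{Step 3: An equivariant resolution.}

Put $n=\ell-1$. Let $\mathfrak a\subset\cO_{\overline X}$ be the ideal which is trivial over $S^*$ and is generated over $S^0$ by $u_1^n$, $u_2^n$ and the $q$-th powers of the coordinates of $\xi_1$. It is $G$-stable, and its zero set is $Z$. Let $X'$ be the normalized blow-up of $\mathfrak a$. We claim that $X'$ has simplicial toric singularities. Weighted blow-ups are used in a similar way for linear $\alpha_p$-actions in \cite{PRY26}.

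As $S^0\to\Sigma$ is \'etale, we may replace $\widetilde S$ by $W$ in proving the claim. We may also restrict to the neighbourhood $(\xi_0,\xi_2)\neq0$ of $Z$. Consider the smooth variety
\[
B=\bigl\{(\xi_0,\beta,\xi_2,y_1,y_2,s)\in V_0\times V_1\times V_1\times\AA^3\ :\ (\xi_0,\xi_2)\neq0,\ (\beta,y_1,y_2)\neq0\bigr\}.
\]
It maps to $\PP\times W$ by $\xi_1=s^n\beta$ and $x_i=sy_i$. The torus $\TT=\GG_m^2$ acts on $B$ with the weights
\[
(1,1,1,0,0,0)\qquad\text{and}\qquad(0,n,0,1,1,-1),
\]
and its stabilizers are finite. Over our neighbourhood, $B/\TT$ is the weighted blow-up of $\PP\times W$ in which $\xi_1$ has weight $n$ and the $x_i$ have weight $1$. This is the normalized blow-up of $(\xi_1,x_1^n,x_2^n)$, and hence also that of $\mathfrak a\cO_{\PP\times W}$. So $B/\TT\to X'$ is finite and purely inseparable. Since $X'$ is normal, its regular functions are the regular functions on $B/\TT$ which lie in $k(\overline X)$.

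Now let $\alpha_q$ act on $B$ by
\[
\xi_2\longmapsto\xi_2+t\beta,\qquad y_i\longmapsto y_i+ty_i^\ell,
\]
fixing the other coordinates. This action is free because $(\beta,y_1,y_2)\neq0$. It is normalized by $\TT$, with $t$ of weight $(0,-n)$. Therefore $B/\alpha_q$ is smooth, and $\TT$ acts on it with finite stabilizers. Where $s\neq0$, the action reads
\[
\xi_2\longmapsto\xi_2+(t/s^n)\,\xi_1,\qquad x_i\longmapsto x_i+(t/s^n)\,x_i^\ell ,
\]
which is the action of $H$ with a rescaled parameter. Thus a rational function on $\PP\times W$ lies in $k(\overline X)$ if and only if its pullback to $B$ is $\alpha_q$-invariant. It follows that $X'=(B/\alpha_q)/\TT$ over our neighbourhood. The claim now follows from Subsection \ref{subsection:toric}.

By Theorem \ref{Bergh}, there is a $G$-equivariant projective resolution $X\to X'$. The composition $\mu\colon X\to\overline X$ is an isomorphism outside $Z$. We denote the projection to $S$ by $f\colon X\to S$.

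\medskip
\noindent\emph{Step 4: The polarization.}

As $X'$ is a normalized blow-up and is $\mathbb Q$-factorial, there is an effective divisor $\Delta$ on $X$, supported in $\mu^{-1}(Z)$, such that $-\Delta$ is $\mu$-ample. Its components are $G$-stable because $G$ is connected.

Let $A$ be a very ample line bundle on $S$, and choose a section of $A$ whose nonvanishing locus $S_1$ contains $s_0$. Let $\overline L$ be the pullback of $\cO_{\PP^{(q)}}(\deg\Theta)\boxtimes A$ to $\overline X$. It is ample and $G$-linearized. The product of $\Theta^q$ and the chosen section is an invariant section $\Xi$ of $\overline L$ which vanishes on $Z$. For $M\gg0$ the $G$-linearized line bundle
\[
L=\mu^*\overline L^{M}(-\Delta)
\]
is ample, and $\Xi^M$ is an invariant section of it. Hence $\mu^{-1}$ identifies the open set $\{\Xi\neq0\}\subset\overline X$ with an open subset of $\Xss$.

Put $Y=X\sslash_LG$, and let $\overline f\colon Y\to S$ be the morphism induced by $f$. Over $S_1$, the map $w\mapsto[b,w]$ sends $\widetilde S$ into $\{\Xi\neq0\}$. In particular $\Xss\neq\emptyset$. By (a) we have $[b,tw]=(-t)\cdot[b,w]$, so the composition of this map with $r$ is $H$-invariant. It defines a section
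\[
\sigma\colon S_1\longrightarrow Y
\]
of $\overline f$ over $S_1$.

\medskip
\noindent\emph{Step 5: The kernel of $r_*$.}

Rational pullback of $T$ along $X\dashrightarrow S'$ gives an $N$-torsor $\cT$ on $X$, which equals $f^*T$ over $S^*$. Let $\chi\colon\pi_1^S(X,x)\to N$ be the corresponding homomorphism.

Let $N_0$ be the image of $\chi$, so that $\cT/N_0$ has a section. The generic fiber of $f$ is a projective space, and hence $k(S)$ is algebraically closed in $k(X)$. By Subsection \ref{subsection:torsors}, $T/N_0$ has a section over $S'$. So for any $N$-module $V$, every vector of $V^{N_0}$ extends to a section of $T_m(V)$. Proposition \ref{local}(1) gives $V^{N_0}=V^N$. Taking $V=\cO(N)$, we see that $N_0=N$.

It follows that $N_1=\chi(\ker r_*)$ is normal in $N$. Put $\overline N=N/N_1$ and $\overline T=T/N_1$. The homomorphism $\pi_1^S(X,x)\to\overline N$ factors through $r_*$. Thus there is an $\overline N$-torsor $\cT_Y$ on $Y$ with $r^*\cT_Y\simeq\cT/N_1$ on $\Xss$. So the torsors $\cT_Y$ and $\overline f^*\overline T$ on $\overline f^{-1}(S^*)$ become isomorphic over $k(X)$.

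The field $k(Y)$ is algebraically closed in $k(X)$. Indeed, let $\Spec A'\subset\Xss$ be the preimage of an affine open subset of $Y$. An element of $k(X)$ which is integral over $A'^G$ lies in $A'$ by normality. It has a finite orbit, so it is invariant under the connected group $G$. Since $Y$ is normal, Subsection \ref{subsection:torsors} now shows that $\cT_Y\simeq\overline f^*\overline T$ on $\overline f^{-1}(S^*)$.

Consequently $\sigma^*\cT_Y$ is a torsor on $S_1$ which agrees with $\overline T$ on $S_1\cap S^*$. As $S'$ is normal, $\overline T$ is the pullback of $\sigma^*\cT_Y$ over the whole preimage of $S_1$. So for every finite-dimensional $\overline N$-module $V$, the bundle $T(V)$ is trivial over the preimage of a neighbourhood of $s_0$. In particular it is trivial on $C_m$, and Proposition \ref{local}(1) gives $V=V^N$. Hence $\overline N$ is trivial, which means that $\chi$ maps $\ker r_*$ onto $N$.
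\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every subgroup scheme of a torus is linearly reductive. So if $G$ is a torus, Theorem \ref{main2}(2) applies to every pair $(X,L)$. Otherwise, Theorem \ref{main3} with $N=\alpha_p$ gives a pair for which $\ker r_*\neq1$.
\end{proof}

\begin{example}\label{example:SL2}
Let $G=\SL_2$, with $H$ embedded in the upper triangular unipotent subgroup. In Step 2 we may take $V_0=0$ and $V_1=k^2$, with $b_1,b_2$ the standard basis and $\Theta=\det(\xi_1,\xi_2)$. Conditions (a) and (b) hold, and $\PP=\PP^3$. So $X$ is a fivefold for every $N$. Taking $N=\mu_{p^h}$ with $h$ arbitrary, we see that the exponent $e$ of Theorem \ref{main2} cannot be bounded in terms of $G$ and $\dim X$, even for line bundles.
\end{example}

\appendix

\section{Uniform descent along proper morphisms}

Bhatt and Scholze proved that vector bundles on perfect schemes satisfy effective descent for $h$-covers \cite[Theorem 1.2]{BS17}. Hence a descent datum relative to a proper surjection becomes effective after some Frobenius pullback. Here we show that one exponent works for all descent data, of all ranks. All schemes in this appendix are of finite type over $k$.

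\begin{lemma}\label{functions}
Let $h\colon Z\to S$ be a proper surjective morphism of reduced schemes. There is an integer $e$ with the following property. If a local section of $h_*\cO_Z$ is constant on geometric fibers, then its $p^e$-th power lies in $\cO_S$.
\end{lemma}

\begin{proof}
These are the sections whose two pullbacks to $(Z\times_SZ)_{\mathrm{red}}$ agree. They form a coherent subalgebra of $h_*\cO_Z$. Its spectrum is finite over $S$ and bijective on geometric points. A power of Frobenius factors through any finite universal homeomorphism \cite[Proposition 6.6]{Kol97}, which gives the assertion.
\end{proof}

\begin{proposition}\label{uniform-descent}
Let $h\colon Z\to S$ be a proper surjective morphism of reduced schemes. There is an integer $e$ such that $F^{e*}(E,\tau)$ is effective for every vector bundle $E$ on $Z$ with a descent datum $\tau$ relative to $h$.
\end{proposition}

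\begin{proof}
Call a section of $E$ \emph{horizontal} if $\tau$ identifies its two pullbacks to $Z\times_SZ$. We prove the following statement for every proper surjection $h$, without assuming that the schemes are reduced:
\begin{enumerate}
\item[$(*)$] there is an integer $e$ such that, for every $(E,\tau)$, the bundle $F^{e*}E$ has a horizontal frame locally on $S$.
\end{enumerate}
The transition functions between horizontal frames are constant on geometric fibers. So $(*)$ and Lemma \ref{functions} imply the proposition.

We may assume that $S=\Spec A$. By noetherian induction, we may also assume that $(*)$ holds after base change to any proper closed subscheme of $S$. If $I\subset A$ is an ideal, a horizontal frame of $E$ modulo $I$ gives a horizontal frame of $F^{b*}E$ modulo $I^{[p^b]}$. This settles the case in which $A$ is not reduced.

Suppose that $A$ is reduced, and choose a nonzerodivisor $t\in A$ such that $h$ is flat over $A[1/t]$. Over this open set, $(*)$ holds by faithfully flat descent. It remains to treat the points of $V(t)$.

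Let $Z_j$ be the $(j+1)$-fold fiber product of $Z$ over $S$, for $0\leq j\leq3$. Consider systems $\mathcal M=(\mathcal M_j)$ of coherent sheaves on the $Z_j$, with compatible pullback maps along the projections. Let $H^i(\mathcal M)$ be the cohomology of the total complex formed by the $R\Gamma(Z_j,\mathcal M_j)$. These are finitely generated $A$-modules, and their formation commutes with localization. A bundle with a descent datum gives such a system, and its $H^0$ is the module of horizontal sections. By faithfully flat descent, its $H^1$ and $H^2$ vanish after inverting $t$.

Choose $c_0$ such that the system $J=t^{c_0}\cO$ has no $t$-torsion. The modules $H^1(J)$ and $H^2(J)$ are killed by a power of $t$. So the long exact sequence for multiplication by $t^n$ gives an integer $c$ such that
\[
t^cH^1(J/t^nJ)=0\qquad\text{for all }n\geq1.
\]
Put $n=c_0+c+1$. By the induction hypothesis for $V(t)$, there is an integer $e$, independent of $E$, such that $F^{e*}E$ has a horizontal frame modulo $t^n$ near every point of $V(t)$. Replace $E$ by $F^{e*}E$, and replace $S$ by an affine open subset over which such a frame exists. This does not affect $c_0$ and $c$.

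Now $(J/t^nJ)\otimes E$ is a direct sum of copies of $J/t^nJ$. The injection
\[
H^1(J\otimes E)/t^nH^1(J\otimes E)\hookrightarrow H^1\bigl((J/t^nJ)\otimes E\bigr)
\]
shows that $t^cH^1(J\otimes E)\subset t^nH^1(J\otimes E)$. Since $n>c$ and some power of $t$ kills $H^1(J\otimes E)$, we conclude that $t^cH^1(J\otimes E)=0$.

The inclusion $t^nE\subset t^{n-c}E$ is isomorphic to multiplication by $t^c$ on $J\otimes E$. It therefore induces the zero map on $H^1$. So for every horizontal section of $E/t^nE$, its reduction modulo $t^{n-c}$ lifts to a horizontal section of $E$. Lifting the members of our frame in this way, we obtain horizontal sections which form a frame along $h^{-1}(V(t))$. As $h$ is proper, they form a frame over a neighbourhood of $V(t)$. This proves $(*)$.
\end{proof}

\end{document}
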